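\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WNZF}{WNZF}
\DeclareMathOperator{\WCBO}{WCBO}
\DeclareMathOperator{\SWNZF}{SWNZF}

\title{Improved Approximations and Hardness for Minimum Cost\\ Nowhere-zero Flows and Balanced Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the two orientations of an edge may have different costs, neither the min cost nowhere-zero $k$-flow nor the min cost $k$-cut-balanced orientation can be approximated for $k\ge3$ without relaxing $k$, unless $P=NP$. Chandrasekaran, Liu and Ravi gave bicriteria approximations with factors $(6,6)$ and $(k,6)$ for these problems, and a $3$-approximation for flows with symmetric costs. We improve the three guarantees to $(\frac92,3+\frac3k)$, $(\frac k2,3+\frac3k)$ and $\frac73$. The factor $\frac k2$ is best possible relative to the natural LP relaxation, however much $k$ is relaxed. We also show that the cost factor for orientations has to grow with $k$: unless $P=NP$, an $(\alpha,\beta)$-approximation requires $\alpha=\Omega(\log(k/\beta))$. Finally, we answer a question of the same authors by showing that, unless $P=NP$, min cost well-balanced orientation has no bicriteria approximation with both factors constant.
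\end{abstract}

\section{Introduction}\label{sec:intro}
A cheapest circulation is easy to compute, but it may leave some edges unused. Requiring every edge to carry flow in exactly one direction leads to Tutte's nowhere-zero flows \cite{Tutte}, whose orientations are the cut-balanced ones \cite{Jaeger}. Chandrasekaran, Liu and Ravi \cite{CLR} introduced the min cost versions of both notions. In this work we improve all of their approximation factors and prove limits on further improvement.

We first fix the terminology. Let $G=(V,E)$ be an undirected graph and $k\ge 2$ an integer. Each edge $e$ has two orientations $e^+$ and $e^-$, and $A=E^+\cup E^-$ denotes the set of all these arcs. For $U\subseteq V$, let $\delta_E(U)$ be the set of edges between $U$ and $V\setminus U$. For $B\subseteq A$, let $\delta^+_B(U)$ and $\delta^-_B(U)$ be the sets of arcs of $B$ that leave and enter $U$. A \emph{nowhere-zero $k$-flow} consists of an orientation $\vec E$ and a function $f:\vec E\to\{1,\dots,k-1\}$ with inflow equal to outflow at every vertex. An orientation $\vec E$ is \emph{$k$-cut-balanced} if $|\delta^+_{\vec E}(U)|\ge|\delta_E(U)|/k$ for all $U\subseteq V$. The two problems, for fixed $k$, are the following.

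\begin{mdframed}
\textbf{Weighted nowhere-zero $k$-flow ($\WNZF(k)$)}:\\
\begin{tabular}{ll}
\textbf{Given:}& A $2$-edge-connected graph $G$ and costs $c:A\to\Z_{\ge0}$.\\
\textbf{Goal:}& Minimize $c(f):=\sum_{a\in\vec E}c(a)f(a)$ over nowhere-zero $k$-flows $(\vec E,f)$.
\end{tabular}
\end{mdframed}

\begin{mdframed}
\textbf{Weighted $k$-cut-balanced orientation ($\WCBO(k)$)}:\\
\begin{tabular}{ll}
\textbf{Given:}& A $2$-edge-connected graph $G$ and costs $c:A\to\Z_{\ge0}$.\\
\textbf{Goal:}& Minimize $c(\vec E):=\sum_{a\in\vec E}c(a)$ over $k$-cut-balanced orientations $\vec E$.
\end{tabular}
\end{mdframed}

We write $\SWNZF(k)$ for $\WNZF(k)$ with \emph{symmetric} costs, that is, $c(e^+)=c(e^-)$ for all $e$. Setting $k=\infty$ removes the upper bound on flow values. An \emph{$(\alpha,\beta)$-approximation} is a polynomial-time algorithm that, on every feasible instance, returns a nowhere-zero $\beta k$-flow (respectively, a $\beta k$-cut-balanced orientation) of cost at most $\alpha$ times the optimum for $k$.

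\subsection{Background, Motivations, and Connections}
\noindent\textbf{Nowhere-zero Flows.}
Seymour \cite{Seymour} proved that all $2$-edge-connected graphs have nowhere-zero $6$-flows, and Younger \cite{Younger} made this algorithmic. Tutte \cite{Tutte} conjectured that $6$ can be replaced by $5$. Thus both problems are always feasible for $k\ge6$. Nevertheless, for each finite $k\ge 3$ it is NP-hard to achieve any finite $\alpha$ with $\beta=1$ \cite{CLR}. The same paper gives, for $k\ge6$, a $(6,6)$-approximation for $\WNZF(k)$, a $(k,6)$-approximation for $\WCBO(k)$ and a $3$-approximation for $\SWNZF(k)$. It asks whether any of these can be improved, and we are not aware of a later improvement.

\medskip
\noindent\textbf{Well-balanced Orientations.}
Let $\lambda_E(u,v)$ be the maximum number of edge-disjoint $u$--$v$ paths in $G$, and let $\lambda_{\vec E}(u,v)$ be the maximum number of arc-disjoint directed $u$--$v$ paths in $\vec E$. For $\rho\ge2$, call $\vec E$ \emph{$\rho$-well-balanced} if
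\[
\lambda_{\vec E}(u,v)\ge\lfloor\lambda_E(u,v)/\rho\rfloor\qquad\text{for all distinct }u,v\in V.
\]
For $\rho=2$ these are the \emph{well-balanced} orientations, which always exist by a theorem of Nash-Williams \cite{NW}. Finding a cheapest one is NP-hard \cite{BIKKS}, even approximately \cite{BJ}. Every $k$-cut-balanced orientation is $k$-well-balanced. This led the authors of \cite{CLR} to ask whether, for some constant $\rho$, one can find a $\rho$-well-balanced orientation whose cost is within a constant factor of the cheapest well-balanced one.

\subsection{Our Results}
We start with two lower bounds. The first shows that no pair of constants $(\alpha,\beta)$ works for $\WCBO(k)$ for all $k$. This separates $\WCBO(k)$ from $\WNZF(k)$.

\begin{theorem}\label{thm:hard-cbo}
For every $\epsilon>0$ there is an $R$ such that the following holds for all integers $k$ and all $\beta\ge1$ with $k/\beta\ge R$. Unless $P=NP$, $\WCBO(k)$ has no $\big((\frac13-\epsilon)\ln(k/\beta),\,\beta\big)$-approximation.
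\end{theorem}

The second gives a negative answer to the question on well-balanced orientations.

\begin{theorem}\label{thm:hard-wbo}
Let $\alpha\ge1$ and $\rho\ge2$ be constants. Unless $P=NP$, no polynomial-time algorithm finds, in every $2$-edge-connected graph with arc costs, a $\rho$-well-balanced orientation of cost at most $\alpha$ times the minimum cost of a well-balanced orientation.
\end{theorem}

Our main result lowers both factors of the $(6,6)$-approximation.

\begin{theorem}\label{thm:wnzf}
For every integer $k\ge2$, $\WNZF(k)$ has a $(\frac92,\,3+\frac3k)$-approximation. Moreover, $\WNZF(\infty)$ has a $\frac92$-approximation.
\end{theorem}

The same rounding lowers both factors for orientations.

\begin{theorem}\label{thm:wcbo}
For every integer $k\ge2$, $\WCBO(k)$ has a $(\frac k2,\,3+\frac3k)$-approximation. The cost guarantee holds relative to the LP relaxation \eqref{eq:Q}. Relative to this LP, the factor $\frac k2$ cannot be decreased for any $\beta$.
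\end{theorem}

For symmetric costs there is no need to relax $k$. Here $c(E)$ denotes $\sum_{e\in E}c(e^+)$.

\begin{theorem}\label{thm:swnzf}
Given a $2$-edge-connected graph with symmetric costs, a nowhere-zero $6$-flow of cost at most $\frac73c(E)$ can be found in polynomial time. Hence $\SWNZF(k)$ has a $\frac73$-approximation for all integers $k\ge6$ and for $k=\infty$.
\end{theorem}

All of our algorithms are deterministic. Table~\ref{table:main} compares the old and new bounds.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Problem ($k\ge6$)} & \textbf{Previous} & \textbf{This work}\\ \hline
$\WNZF(k)$ & $(6,6)$ \cite{CLR} & $(\frac92,3+\frac3k)$\\ \hline
$\WNZF(\infty)$ & $6$ \cite{CLR} & $\frac92$\\ \hline
$\WCBO(k)$ & $(k,6)$ \cite{CLR} & $(\frac k2,3+\frac3k)$\\ \hline
$\SWNZF(k)$, $\SWNZF(\infty)$ & $3$ \cite{CLR} & $\frac73$\\ \hline\hline
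Hardness of $\WCBO(k)$ & no finite $\alpha$ for $\beta=1$ \cite{CLR} & $\alpha=\Omega(\log(k/\beta))$\\ \hline
Hardness, well-balanced & no finite $\alpha$ for $\rho=2$ \cite{BJ} & no constants $\alpha,\rho$\\ \hline
\end{tabular}
\caption{Approximation factors and lower bounds. The last two rows assume $P\ne NP$.}
\label{table:main}
\end{table}

\subsection{Techniques}
Both lower bounds are reductions from dominating set, in which choosing a vertex corresponds to paying for one arc. The gadgets of unchosen vertices must still be reachable. We supply them for free through a few bottleneck arcs, which are too few to help with domination even after the balance condition is relaxed.

The bicriteria algorithms of \cite{CLR} extract an integer circulation $f$ from an LP and return $6f\pm g$, where $g$ is an arbitrary nowhere-zero $6$-flow. We use the same relaxations, but we round with the structure behind Seymour's theorem, namely a $\Z_3$-circulation whose zeros lie on vertex-disjoint cycles. We apply it \emph{after contracting the components of the support of $f$}. Each component is then crossed at most once. The crossing can be routed along a directed path of $f$, so it cancels no flow. Adding these cycles to $f$ gives a circulation that is nonzero wherever the $\Z_3$-circulation vanishes, and scaling by $3$ now leaves enough room to round to the prescribed residues. The two directions of a crossing together use no more than $f$, which gives the cost factor $3(1+\frac12)$.

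For symmetric costs, the algorithm of \cite{CLR} optimizes within one residue class modulo $6$. We combine two random flows. One is rounded modulo $6$ and is cheap on Seymour's cycles, and the other is rounded modulo $3$ and is cheap off them. Averaging several flows derived from one $6$-flow is in the spirit of Fan's work on cycle covers \cite{Fan}.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects the facts about modular flows that we need. Section~\ref{sec:hard} proves Theorems~\ref{thm:hard-cbo} and~\ref{thm:hard-wbo}. Section~\ref{sec:algo} presents the rounding and derives Theorems~\ref{thm:wnzf} and~\ref{thm:wcbo}; it does not depend on Section~\ref{sec:hard}. Section~\ref{sec:sym} proves Theorem~\ref{thm:swnzf}.

\section{Preliminaries}\label{sec:prelim}
Graphs have no loops but may have parallel edges, and two parallel edges form a cycle. The one-vertex graph counts as $2$-edge-connected. For $X\subseteq V$, the graph $G/X$ is obtained by deleting the edges inside $X$ and identifying $X$ to one vertex. This operation preserves $2$-edge-connectivity. We write $a^{-1}$ for the reverse of an arc $a$, and $t_+:=\max\{t,0\}$.

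For an abelian group $\Gamma$, a \emph{$\Gamma$-circulation} is a function $x:A\to\Gamma$ such that $x(a^{-1})=-x(a)$ for all $a\in A$ and $x(\delta_A^+(v))=0$ for all $v\in V$. We denote by $\supp(x)$ the set of edges on which $x$ is nonzero. For real $x$, we let $\supp^+(x):=\{a\in A:x(a)>0\}$. A nowhere-zero $k$-flow is the same thing as an integer circulation $h$ with $1\le|h(a)|\le k-1$ for all $a$. Its orientation is $\supp^+(h)$ and its cost is $\sum_{a\in A}c(a)h(a)_+$.

\begin{lemma}[Jaeger \cite{Jaeger}]\label{lem:jaeger}
An orientation is $k$-cut-balanced if and only if it equals $\supp^+(h)$ for some nowhere-zero $k$-flow $h$.
\end{lemma}

We will often \emph{complete along a tree}. Suppose that values are given on all edges outside a tree $T$, and that the values on the arcs leaving $V(T)$ sum to zero. Then, working inwards from the leaves, we can choose values on $T$ so that conservation holds at every vertex of $T$.

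The next lemma is a mean-preserving form of Tutte's passage from modular flows to integer flows \cite{Tutte}. By \emph{computing} a distribution we mean listing its support together with the probabilities.

\begin{lemma}\label{lem:lift}
Let $G$ be connected, let $\psi$ be a $\Z_m$-circulation, and let $x$ be an integer circulation. In polynomial time one can compute a distribution of integer circulations $h$ such that $\Ex[h]=x$ and every outcome satisfies
\[
h(a)\equiv\psi(a)\pmod m\quad\text{and}\quad|h(a)-x(a)|\le m-1\qquad\forall a\in A.
\]
\end{lemma}
\begin{proof}
Choose integer representatives of $\psi$ outside a spanning tree and complete along the tree. This gives an integer circulation $p$. Modulo $m$, the difference $p-\psi$ is a circulation supported on a tree, so $p\equiv\psi$.

The real circulation $y:=(x-p)/m$ lies in the polytope of circulations $Y$ with $\lfloor y(e^+)\rfloor\le Y(e^+)\le\lceil y(e^+)\rceil$ for all $e\in E$. This polytope is integral by total unimodularity, and $y$ can be written in polynomial time as a convex combination of at most $|E|+1$ of its vertices \cite{Schrijver}. Draw $Y$ according to this combination and set $h:=p+mY$. Then $h\equiv\psi$, $\Ex[h]=x$, and $|h(a)-x(a)|=m|Y(a)-y(a)|<m$.
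\end{proof}

We call $h$ a \emph{random lift of $\psi$ around $x$}. Suppose that $x(a)=0$ and $\psi(a)=j\in\{1,\dots,m-1\}$. Then $h(a)\in\{j,j-m\}$ has mean zero, so
\begin{equation}\label{eq:two-point}
\Pr[h(a)=j]=\frac{m-j}{m}\qquad\text{and}\qquad\Ex|h(a)|=\frac{2j(m-j)}{m}.
\end{equation}

The following lemma is the decomposition behind Seymour's theorem \cite{Seymour}. We need the cycles to be \emph{vertex}-disjoint in an arbitrary $2$-edge-connected graph, so we give a proof. It adapts the rooted induction of DeVos and Nurse \cite{DN}.

\begin{lemma}\label{lem:seymour}
Let $G$ be $2$-edge-connected and $r\in V$. In polynomial time one can find a family $\cC$ of vertex-disjoint cycles of $G-r$ and a $\Z_3$-circulation $\psi$ of $G$ that is nonzero on every edge outside these cycles.
\end{lemma}
\begin{proof}
We use induction on $|V|$. The case $|V|=1$ is trivial.

\emph{Case 1: $G-r$ has a subgraph $C$, either a single vertex or a cycle, that is joined to $r$ by two distinct edges $e_1,e_2$.} Apply induction to $G/(V(C)\cup\{r\})$, rooted at the new vertex. Give arbitrary nonzero values to the deleted edges other than $e_1$, $e_2$ and the edges of $C$. Every element of $\Z_3$ is a sum of two nonzero elements. Hence we can give $e_1,e_2$ nonzero values so that the total leaving $V(C)$ is zero. If $C$ is a cycle, give one of its edges the value $0$, complete along the remaining path, and add $C$ to $\cC$. The other cycles avoid the new root, so they are disjoint from $C$. Conservation holds at all vertices other than $r$, and therefore also at $r$.

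\emph{Case 2: there is no such subgraph.} Let $B$ be a block of $G-r$ containing at most one cut vertex of $G-r$. Let $z$ be this cut vertex, or any vertex of $B$ if there is none, and let $W:=V(B)\setminus\{z\}$. An isolated vertex of $G-r$ would have two edges to $r$, so $W\neq\emptyset$. Either $B$ is a single edge and $|W|=1$, or any two vertices of $B$ lie on a common cycle. Since Case~1 does not apply, at most one edge joins $W$ to $r$. All other edges leaving $W$ end at $z$.

Apply induction to $G_1:=G/(W\cup\{z\})$ rooted at $r$, and to $G_2:=G/(V\setminus W)$ rooted at the new vertex. Every edge of $G$ lies in $G_1$ or $G_2$, and only the edge between $W$ and $r$ can lie in both. If this edge exists, it is incident to the root in both graphs, so both circulations are nonzero on it. After negating one of them if necessary, they agree on it. The combined function satisfies conservation at all vertices other than $z$, and therefore also at $z$. The cycles from $G_2$ lie inside $W$. The cycles from $G_1$ avoid $r$, so they are cycles of $G-W-r$. Thus all the cycles are vertex-disjoint.

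The cases can be recognized from the blocks of $G-r$. In Case~2 the positive integers $|V(G_1)|-1$ and $|V(G_2)|-1$ sum to $|V|-1$, so there are $O(|V|)$ recursive calls in total.
\end{proof}

\section{Hardness of bicriteria approximation}\label{sec:hard}
For a vertex $v$ of a simple graph $H$, let $N[v]$ consist of $v$ and its neighbors. A set $D$ \emph{dominates} $v$ if $D\cap N[v]\ne\emptyset$, and it is a \emph{dominating set} if it dominates every vertex. Both reductions start from the following theorem, which builds on work of Trevisan \cite{Trevisan}.

\begin{theorem}[Chleb\'ik and Chleb\'ikov\'a \cite{CC}]\label{thm:domset}
There are constants $C_0$ and $\Delta_0$ such that, for every $\Delta\ge\Delta_0$, it is NP-hard to approximate minimum dominating set in graphs of maximum degree at most $\Delta$ within a factor $\ln\Delta-C_0\ln\ln\Delta$.
\end{theorem}

Our instances have a root $r$ and two kinds of edges. A \emph{fixed arc} costs $0$ in its stated direction and a large number $M$ in the other direction. A \emph{choice edge} is incident to $r$. It costs $1$ when oriented away from $r$ and $0$ when oriented towards $r$.

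\subsection{Hardness of $\WCBO(k)$}
\begin{proof}[Proof of Theorem~\ref{thm:hard-cbo}]
Let $\alpha:=(\frac13-\epsilon)\ln(k/\beta)$ and suppose that an $(\alpha,\beta)$-approximation exists. Set
\[
b:=\Big\lfloor\Big(\frac{k}{8\beta}\Big)^{1/3}\Big\rfloor,\qquad\Delta:=b-2,\qquad q:=\Big\lfloor\frac{k-1}{b}\Big\rfloor .
\]
Then $bq\le k-1$ and $q\ge k/(2b)\ge b$. If $R$ is large enough, we also have $\Delta\ge\Delta_0$ and $\alpha+1\le\ln\Delta-C_0\ln\ln\Delta$. By Theorem~\ref{thm:domset}, it suffices to find an $(\alpha+1)$-approximate dominating set in a graph $H$ of maximum degree at most $\Delta$. We may assume that $H$ has no isolated vertices and that $n:=|V(H)|\ge q$. Thus $2\le|N[v]|\le b-1$ for all $v$. Let $D$ be a minimum dominating set, and note that $|D|\ge n/b$.

Partition $V(H)$ into $\lceil n/q\rceil\le 2n/q$ groups of size at most $q$. The graph $G$ has a root $r$, two vertices $s_v,t_v$ for each $v\in V(H)$, and a vertex $w_i$ for each group $i$. It has a choice edge $rs_u$ for each $u\in V(H)$, and the following fixed arcs, with $M:=kn$:
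\begin{itemize}[noitemsep]
\item $(r,w_i)$ for each group $i$, and $(w_i,s_u)$ for each $u$ in group $i$;
\item $(s_u,t_v)$ whenever $u\in N[v]$;
\item $q$ parallel arcs $(t_v,r)$ for each $v$.
\end{itemize}

We first construct a nowhere-zero $k$-flow whose orientation costs $|D|$. Send one unit on every arc $(t_v,r)$. For each $v$, pick one $u\in D\cap N[v]$, send $q-|N[v]|+1$ units on $(s_u,t_v)$, and send one unit on every other arc entering $t_v$. Let $\sigma_u$ be the total amount that now leaves $s_u$. Then $2\le\sigma_u\le bq$, and $\sigma_u\le b-1$ if $u\notin D$. Let $i$ be the group of $u$. If $u\in D$, send one unit on $(w_i,s_u)$ and $\sigma_u-1$ units on $(r,s_u)$. If $u\notin D$, send $\sigma_u+1\le b$ units on $(w_i,s_u)$ and one unit on $(s_u,r)$. Finally, send on $(r,w_i)$ the total that leaves $w_i$, which is at most $bq$. Flow is conserved at every vertex other than $r$, hence everywhere, and all values lie in $\{1,\dots,k-1\}$. In particular, the connected graph $G$ is $2$-edge-connected. By Lemma~\ref{lem:jaeger}, the optimum of $\WCBO(k)$ is at most $|D|$.

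The algorithm therefore returns a $\beta k$-cut-balanced orientation $\vec E$ of cost at most $\alpha|D|<M$. This orientation contains all fixed arcs, and the set $D':=\{u:(r,s_u)\in\vec E\}$ has size at most $\alpha|D|$. Let $X$ be the set of vertices of $H$ that $D'$ does not dominate, and let
\[
U:=\{w_i:\text{$i$ is a group}\}\cup\{s_u:u\notin D'\}\cup\{t_v:v\in X\}.
\]
The only arcs of $\vec E$ entering $U$ are the arcs $(r,w_i)$, whereas $|\delta_E(U)|\ge q|X|$. The balance condition for $V\setminus U$ gives $q|X|\le\beta k\cdot2n/q$. Hence
\[
|X|\le\frac{2\beta kn}{q^2}\le\frac{8\beta b^2n}{k}\le\frac nb\le|D|.
\]
So $D'\cup X$ is a dominating set of size at most $(\alpha+1)|D|$.
\end{proof}

\subsection{Hardness of min cost well-balanced orientation}
Here a single bottleneck arc suffices, because vertices of degree at most $3$ require nothing beyond strong connectivity.

\begin{proof}[Proof of Theorem~\ref{thm:hard-wbo}]
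Increasing $\alpha$ or $\rho$ only makes the task easier, so assume that both are integers. We show that the supposed algorithm yields an $\alpha\rho$-approximation for dominating set in all graphs. By Theorem~\ref{thm:domset}, this implies $P=NP$.

Let $H$ have $n$ vertices and a minimum dominating set $D$. Take vertices $r$ and $w$, and vertices $t_v$, $s_v^i$, $t_v^i$ for all $v\in V(H)$ and $i\in\{1,\dots,\rho\}$. Add all choice edges $rs_u^i$ and the following fixed arcs, with $M:=\alpha\rho n+1$:
\begin{itemize}[noitemsep]
\item one arc $(r,w)$, and $(w,s_u^i)$ for all $u$ and $i$;
\item $(s_u^i,t_v^i)$ whenever $u\in N[v]$, and $(t_v^i,t_v)$ for all $v$ and $i$;
\item $\rho$ parallel arcs $(t_v,r)$ for each $v$.
\end{itemize}
Call $r$ and the vertices $t_v$ \emph{terminals}. Replace each non-terminal by a directed path of fixed arcs that has one vertex for each incident edge. Along the path, attach first the entering fixed arcs, then the choice edge if there is one, and then the leaving fixed arcs. Call the resulting graph $G$; we keep the old names for its edges. Every non-terminal of $G$ has degree at most $3$, and every $t_v$ has degree $2\rho$. Using fixed arcs only, $r$ reaches every vertex and every vertex reaches $r$. In particular, $G$ is $2$-edge-connected.

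Consider the orientation that contains the fixed arcs and directs $rs_u^i$ away from $r$ exactly when $u\in D$. It costs $\rho|D|$, and we claim that it is well-balanced. A pair containing a non-terminal has $\lambda_E\le3$, so strong connectivity suffices for it. A pair of terminals has $\lambda_E\le2\rho$. There are $\rho$ arcs from $t_v$ to $r$. There are also $\rho$ arc-disjoint paths from $r$ to $t_v$: fix $u\in D\cap N[v]$ and go through $s_u^i$ and $t_v^i$ for each $i$. Since $\lambda_{\vec E}(t_u,t_v)\ge\min\{\lambda_{\vec E}(t_u,r),\lambda_{\vec E}(r,t_v)\}$, every ordered pair of terminals has $\lambda_{\vec E}\ge\rho$. This proves the claim.

The algorithm thus returns a $\rho$-well-balanced orientation of cost at most $\alpha\rho|D|<M$, which contains all fixed arcs. Let $D'$ be the set of vertices $u$ such that some edge $rs_u^i$ is directed away from $r$. Then $|D'|\le\alpha\rho|D|$. Fix $v\in V(H)$. The paths above show that $\lambda_E(r,t_v)=2\rho$, so the returned orientation has two arc-disjoint paths from $r$ to $t_v$. One of them avoids $(r,w)$ and hence starts with a choice edge $rs_u^i$. It never returns to $r$, so it continues along fixed arcs and must end at some $t_{v'}$ with $u\in N[v']$. Hence $u\in D'\cap N[v]$, and $D'$ is a dominating set.
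\end{proof}

\section{Bicriteria approximations for $\WNZF(k)$ and $\WCBO(k)$}\label{sec:algo}
Both algorithms first compute an integer circulation that may vanish on some edges. In Section~\ref{sec:round} we show how to remove its zeros while preserving its signs. We apply this to the two problems in Sections~\ref{sec:wnzf} and~\ref{sec:wcbo}.

\subsection{Rounding a circulation to a nowhere-zero flow}\label{sec:round}
\begin{theorem}\label{thm:round}
Let $f$ be an integer circulation in a $2$-edge-connected graph $G$. In polynomial time one can compute a distribution of integer circulations $h$ such that for every arc $a\in A$:
\begin{enumerate}[label=(\arabic*)]
\item $1\le|h(a)|\le3|f(a)|+5$ always holds;
\item if $f(a)>0$, then $h(a)>0$ always holds, and $\Ex[h(a)]\le\frac92f(a)$;
\item if $f(a)=0$, then $\Pr[h(a)>0]=\frac12$ and $\Ex[h(a)_+]\le\frac32$.
\end{enumerate}
\end{theorem}
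\begin{proof}
In this proof, a \emph{component} is a connected component of $(V,\supp(f))$, possibly a single vertex. Every arc of $\supp^+(f)$ lies on a directed cycle of $\supp^+(f)$, so each component is strongly connected in $\supp^+(f)$. Let $G'$ be obtained from $G$ by contracting the vertex set of each component. Then $G'$ is $2$-edge-connected, and $f$ vanishes on all of its edges. Apply Lemma~\ref{lem:seymour} to $G'$ with any root. Let $\cC$ and $\psi$ be the result, and let $S$ be the set of edges on the cycles of $\cC$.

We first extend $\psi$ to $G$. In each component choose a spanning tree contained in $\supp(f)$. Give arbitrary nonzero values to all other edges of $G$ with both ends in the same component, and complete along the trees. This is possible because $\psi$ is conserved in $G'$. We obtain a $\Z_3$-circulation of $G$, still denoted $\psi$, such that
\begin{equation}\label{eq:cover}
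\psi\text{ is nonzero on every edge outside }\supp(f)\cup S.
\end{equation}

Next we extend the cycles to $G$. Fix a direction for each cycle of $\cC$. Since the cycles are vertex-disjoint in $G'$, each component $Q$ is visited at most once in total. Suppose that a cycle enters $Q$ at $u$ and leaves it at $v$. If $u=v$, let $P_Q$ and $P_Q'$ be empty paths. Otherwise, let $P_Q$ be a directed $u$--$v$ path in $\supp^+(f)$. Write $\chi_P$ for the indicator of the arcs of a path $P$. On the digraph $\supp^+(f)$, the function $f-\chi_{P_Q}$ is a nonnegative integer flow of value $1$ from $v$ to $u$. Let $P_Q'$ be a directed $v$--$u$ path in its support. Then $\chi_{P_Q}+\chi_{P'_Q}\le f$ on $\supp^+(f)$.

Let $g_1$ be the circulation that sends one unit around each cycle of $\cC$ in its chosen direction, crossing each visited component $Q$ along $P_Q$. Let $g_2$ send one unit around each cycle in the opposite direction, crossing $Q$ along $P_Q'$. We have
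\begin{equation}\label{eq:paths}
g_1(a),g_2(a)\in\{0,1\}\quad\text{and}\quad g_1(a)+g_2(a)\le f(a)\qquad\forall a\in\supp^+(f).
\end{equation}
On the edges of $S$ we have $g_1=-g_2=\pm1$. Outside $\supp(f)\cup S$, both $g_1$ and $g_2$ vanish.

Put $\psi_1:=\psi$ and $\psi_2:=-\psi$. Choose $i\in\{1,2\}$ uniformly at random, and let $h$ be a random lift of $\psi_i$ around
\[
x_i:=3(f+g_i).
\]
By Lemma~\ref{lem:lift}, $|h(a)-x_i(a)|\le2$ for all $a$, and $\Ex[h\mid i]=x_i$. Property~(1) is unchanged by reversing $a$, so it is enough to consider the following three kinds of arcs.

Suppose that $f(a)>0$. By \eqref{eq:paths}, $3f(a)\le x_i(a)\le3f(a)+3$, and so $1\le h(a)\le3f(a)+5$. Moreover,
\[
\Ex[h(a)]=3f(a)+\tfrac32\big(g_1(a)+g_2(a)\big)\le\tfrac92f(a).
\]

Suppose that $a$ is an orientation of an edge of $S$. Then $x_i(a)$ is $3$ or $-3$, each with probability $\frac12$. So $h(a)$ has the sign of $x_i(a)$, and $1\le|h(a)|\le5$. Hence $\Pr[h(a)>0]=\frac12$ and $\Ex[h(a)_+]=\frac32$.

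Finally, suppose that the edge of $a$ lies outside $\supp(f)\cup S$. Then $x_i(a)=0$, and by \eqref{eq:cover} the residue $\psi_i(a)$ is uniform in $\{1,2\}$. By \eqref{eq:two-point}, $h(a)$ takes each of the values $\pm1$ with probability $\frac13$ and each of the values $\pm2$ with probability $\frac16$. Hence $\Pr[h(a)>0]=\frac12$ and $\Ex[h(a)_+]=\frac23$.
\end{proof}

\begin{remark}
For $f=0$, property~(1) is the $6$-flow theorem. Replacing the additive constant $5$ by $4$ would therefore prove Tutte's $5$-flow conjecture.
\end{remark}

\subsection{Bicriteria approximation for $\WNZF(k)$}\label{sec:wnzf}
We use the LP relaxation of \cite{CLR}, written in terms of the net flow on each edge. For $e\in E$, define
\[
\gamma_e(t):=\begin{cases}
c(e^+)\,t,&t\ge1,\\
\frac{1+t}2\,c(e^+)+\frac{1-t}2\,c(e^-),&-1\le t\le1,\\
c(e^-)\,|t|,&t\le-1.
\end{cases}
\]
The slopes of $\gamma_e$ are $-c(e^-)\le\frac12(c(e^+)-c(e^-))\le c(e^+)$, so $\gamma_e$ is convex. The relaxation is
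\begin{equation}\label{eq:P}
\min\Big\{\gamma(f):=\sum_{e\in E}\gamma_e(f(e^+))\ :\ f\text{ is a real circulation},\ |f|\le k-1\Big\},\tag{$\mathcal P_k$}
\end{equation}
where the bound on $|f|$ is omitted for $k=\infty$. Every nowhere-zero $k$-flow $f$ is feasible and has $\gamma(f)=c(f)$. The costs are convex and piecewise linear with integer breakpoints, so \eqref{eq:P} is a min cost circulation problem. An integer optimal solution can thus be found in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:wnzf}]
Compute an integer optimal solution $f$ of \eqref{eq:P}, apply Theorem~\ref{thm:round}, and return a cheapest $h$ in the support of the distribution. By property~(1), $h$ is nowhere-zero. For finite $k$ we have $|h|\le3(k-1)+5=3k+2$, so $h$ is a nowhere-zero $(3k+3)$-flow. By properties~(2) and~(3),
\[
\Ex[c(h)]\le\frac92\sum_{a\in\supp^+(f)}c(a)f(a)+3\sum_{e\notin\supp(f)}\frac{c(e^+)+c(e^-)}2\le\frac92\,\gamma(f).
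\]
The returned flow costs at most this expectation, and $\gamma(f)$ is at most the optimum of $\WNZF(k)$.
\end{proof}

\begin{remark}\label{rem:gap}
No rounding of \eqref{eq:P} achieves a cost factor below $2$. Take $K_4$ and a directed triangle in it. Let the arcs of the triangle cost $1$, their reverses cost $6$, and all other arcs cost $0$. The relaxation has value at most $3$. A nowhere-zero flow either uses a reversed arc or has three distinct positive values on the triangle, so it costs at least $6$.
\end{remark}

\subsection{Bicriteria approximation for $\WCBO(k)$}\label{sec:wcbo}
The natural relaxation of $\WCBO(k)$, also used in \cite{CLR}, is
\begin{equation}\label{eq:Q}
\begin{aligned}
\min~&c^\top y\\
\text{s.t.}~&y(\delta_A^+(U))\le\tfrac{k-1}{k}|\delta_E(U)|\quad\forall U\subseteq V,\\
&y(e^+)+y(e^-)=1\quad\forall e\in E,\\
&y\ge0.
\end{aligned}\tag{$\mathcal Q_k$}
\end{equation}
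Name the two arcs of each edge so that $d(e):=c(e^-)-c(e^+)\ge0$. For a real circulation $f$, let
\[
\Lambda(f):=\sum_{e\in E}\Big(c(e^+)+\frac{d(e)}{k}\big(1-f(e^+)\big)_+\Big).
\]

\begin{lemma}\label{lem:lambda}
If \eqref{eq:Q} is feasible, then in polynomial time one can find an integer circulation $f$ with $|f|\le k-1$ such that $\Lambda(f)$ is at most the optimum of \eqref{eq:Q}.
\end{lemma}
\begin{proof}
The function $\Lambda$ is separable, convex and piecewise linear with integer breakpoints. As for \eqref{eq:P}, we can find an integer minimizer of $\Lambda$ among the real circulations with $|f|\le k-1$. It remains to exhibit, for each $y$ feasible for \eqref{eq:Q}, one such real circulation $f'$ with $\Lambda(f')\le c^\top y$.

We have $y(\delta_A^+(U))+y(\delta_A^-(U))=|\delta_E(U)|$. So the cut constraints say that $y(\delta_A^+(U))\le(k-1)\,y(\delta_A^-(U))$ for all $U$. By Hoffman's circulation theorem (see \cite{Schrijver}), this is the condition for the existence of $z:A\to\R$ with $y\le z\le(k-1)y$ and with inflow equal to outflow at every vertex. Let $f'(a):=z(a)-z(a^{-1})$. Then $f'$ is a circulation, $|f'|\le k-1$, and
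\[
f'(e^+)\ge y(e^+)-(k-1)y(e^-)=1-k\,y(e^-).
\]
Therefore $\Lambda(f')\le\sum_{e\in E}\big(c(e^+)+d(e)y(e^-)\big)=c^\top y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wcbo}]
Take $f$ from Lemma~\ref{lem:lambda} and apply Theorem~\ref{thm:round}. Return the cheapest of the orientations $\supp^+(h)$, over all $h$ in the support of the distribution. Each $h$ is a nowhere-zero $(3k+3)$-flow, so this orientation is $(3k+3)$-cut-balanced by Lemma~\ref{lem:jaeger}.

The probability that $h(e^-)>0$ is $0$ if $f(e^+)\ge1$, is $\frac12$ if $f(e^+)=0$, and is $1$ if $f(e^+)\le-1$. In each case it is at most $\frac12(1-f(e^+))_+$. Since $k\ge2$,
\[
\Ex\big[c(\supp^+(h))\big]\le\sum_{e\in E}\Big(c(e^+)+\frac{d(e)}2\big(1-f(e^+)\big)_+\Big)\le\frac k2\,\Lambda(f).
\]
By Lemma~\ref{lem:lambda}, this is at most $\frac k2$ times the optimum of \eqref{eq:Q}, which is at most the optimum of $\WCBO(k)$.

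To see that $\frac k2$ is tight, take two vertices $u,v$ joined by two parallel edges. Each edge costs $0$ from $u$ to $v$ and $1$ from $v$ to $u$. Giving the value $1/k$ to both arcs from $v$ to $u$ yields a feasible solution of \eqref{eq:Q} of cost $2/k$. For every $\beta$, a $\beta k$-cut-balanced orientation has one arc in each direction and costs $1$.
\end{proof}

\section{Min cost Symmetric Nowhere-Zero Flows}\label{sec:sym}
With symmetric costs, a flow $h$ costs $\sum_{e\in E}c(e^+)|h(e^+)|$. It therefore suffices to find a random flow whose expected absolute value is small on every edge.

\begin{lemma}\label{lem:seven-thirds}
For every $2$-edge-connected graph, one can compute in polynomial time a distribution of nowhere-zero $6$-flows $h$ with $\Ex|h(a)|=\frac73$ for all $a\in A$.
\end{lemma}
\begin{proof}
Take $\cC$ and $\psi$ from Lemma~\ref{lem:seymour}. Let $S$ be the set of edges on the cycles of $\cC$, and let $g$ send one unit around each of these cycles. We define two random flows.

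For the first, choose $j\in\Z_3$ uniformly. Let $\theta$ be the $\Z_6$-circulation with $\theta\equiv g\pmod2$ and $\theta\equiv\psi+jg\pmod3$, and let $h_1$ be a random lift of $\theta$ around $0$. On $S$, the residue $\theta(a)$ is uniform in $\{1,3,5\}$. Outside $S$, it is $2$ or $4$. Hence $h_1$ is a nowhere-zero $6$-flow, and \eqref{eq:two-point} gives
\[
\Ex|h_1(a)|=\frac13\Big(\frac53+3+\frac53\Big)=\frac{19}9\ \text{ on }S,\qquad\Ex|h_1(a)|=\frac83\ \text{ outside }S.
\]

For the second, let $h_2$ be a random lift of $\psi$ around $3g$. On $S$, the value $h_2(a)$ is within $2$ of its mean $\pm3$, so it has the sign of its mean. Outside $S$, it lies in $\{\pm1,\pm2\}$ and \eqref{eq:two-point} applies. Hence $h_2$ is a nowhere-zero $6$-flow with
\[
\Ex|h_2(a)|=3\ \text{ on }S,\qquad\Ex|h_2(a)|=\frac43\ \text{ outside }S.
\]

Let $h$ be $h_1$ with probability $\frac34$ and $h_2$ with probability $\frac14$. On $S$ the expected absolute value is $\frac34\cdot\frac{19}9+\frac14\cdot3=\frac73$. Outside $S$ it is $\frac34\cdot\frac83+\frac14\cdot\frac43=\frac73$.
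\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:swnzf}]
A cheapest flow in the support of the distribution of Lemma~\ref{lem:seven-thirds} costs at most $\frac73c(E)$. It is feasible for every $k\ge6$ and for $k=\infty$, and every nowhere-zero flow costs at least $c(E)$.
\end{proof}

\section{Conclusion}
Our results answer both questions raised at the end of \cite{CLR}, but they do not determine the optimal factors. The widest gap is for $\WCBO(k)$. For constant $\beta>3$ and large $k$, the best cost factor lies between $(\frac13-o(1))\ln k$ and $\frac k2$, assuming $P\ne NP$. Is there an $(O(\log k),O(1))$-approximation? By Theorem~\ref{thm:wcbo}, it would need a stronger lower bound than \eqref{eq:Q}. For $\WNZF(\infty)$, the integrality gap of the relaxation lies between $2$ and $\frac92$ by Remark~\ref{rem:gap} and Theorem~\ref{thm:wnzf}, and we do not know its value. Lastly, what is the smallest $\beta$ for which a finite cost factor is achievable for all large $k$?

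\end{document}
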